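\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Sp}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}

\title{\Large\bfseries Optimal Rigidity Constants and Infinite Sums of\\ Weighted Composition Operators on the Fock Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{14cm}\small
\noindent\textbf{Abstract}\quad
A finite sum of weighted composition operators with distinct symbols on the Fock space is known to be bounded, compact or of Schatten class only if every summand is. We determine the best constant in the comparison of a summand with the sum, up to a factor independent of the symbols. One explicit product gives the answer for all Schatten classes and for the operator norm between any two Fock spaces. For the essential norm our bounds are also independent of the number of summands, and we characterize the sets of symbols on which they are uniform. Finally, for infinite series with affine symbols of density less than $1/\pi$, we find the exact condition on the slopes under which rigidity persists. Both the density bound and the range of Schatten exponents are sharp.
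\end{minipage}
\end{center}

\section{Introduction}

For entire functions $u$ and $\varphi$, let $W_{u,\varphi}f=u\cdot(f\circ\varphi)$. A basic question about such operators is how far they can cancel one another. On Bergman spaces of the disk, the difference of two noncompact composition operators with distinct symbols can be compact \cite{Moorhouse}. Fock spaces are more rigid.

For $0<p\le\infty$, the Fock space $\F^p$ consists of the entire functions $f$ for which
\[
\|f\|_p=\Bigl(\frac p{2\pi}\int_\C|f(z)|^pe^{-p|z|^2/2}\,dA(z)\Bigr)^{1/p}
\]
is finite, where $\|f\|_\infty=\sup|f(z)|e^{-|z|^2/2}$. Other Gaussian parameters reduce to this one by a dilation. Bounded composition operators on $\F^2$ were described by Carswell, MacCluer and Schuster \cite{CMS}, and weighted ones by Le \cite{Le}. Sums of two operators were studied by Choe, Izuchi and Koo \cite{CIK} and by Tien and Khoi \cite{TK}.

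Consider now a sum
\begin{equation}\label{eq:T}
T=\sum_\ell W_\ell,\qquad W_\ell=W_{u_\ell,\varphi_\ell},
\end{equation}
of $N$ terms with pairwise distinct symbols. Lin, Lu, Yang and Zu \cite{LLYZ} proved that $T$ is bounded, compact or in the Schatten class $\Sp_r$ on $\F^2$ exactly when each $W_\ell$ is. They also gave two-sided estimates for the essential and Schatten norms. Boundedness and compactness from $\F^p$ to $\F^q$ were treated by Tong and Yang \cite{TY} and by Cho, Choe, Koo and Tien \cite{CCKT}. R.~Yang and Z.~Yang \cite{YY} extended the rigidity theorems to $\C^n$. These results concern finite sums, and the constants in the estimates depend on the symbols in an unspecified way. We determine this dependence in one variable, and we pass to infinite sums.

If a finite sum with nonzero weights is bounded, then all its symbols are affine with slopes of modulus at most one \cite{LLYZ,CCKT}. We therefore write throughout
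\[
\varphi_\ell(z)=a_\ell z+b_\ell,\qquad s_\ell=(1-|a_\ell|^2)^{1/2},
\]
and assume $|a_\ell|\le1$ except in Theorem~\ref{T4}. Let $\|\cdot\|_X$ be one of the following.
\begin{itemize}
\item The operator quasi-norm from $\F^p$ to $\F^q$, where $0<p,q\le\infty$. We then define $r$ by $1/r=\max\{1/q-1/p,0\}$.
\item The quasi-norm of $\Sp_r$ on $\F^2$, where $0<r<\infty$. We then put $p=q=2$.
\end{itemize}
For fixed symbols, let $\kappa_j(X)$ be the least constant such that $\|W_j\|_X\le\kappa_j(X)\|T\|_X$ for all entire weights with $\|T\|_X<\infty$.

\begin{theorem}\label{T1}
Let $\varphi_1,\dots,\varphi_N$ be pairwise distinct, let $|a_j|<1$, and put
\[
\Delta_j=\inf_{z\in\C}\ \prod_{\ell\ne j}\min\Bigl\{1,\ \frac{|a_\ell-a_j|}{s_j^2}+\frac{|\varphi_\ell(z)-\varphi_j(z)|}{s_j}\Bigr\}.
\]
There are $c,C>0$, depending only on $N$ and the exponents of $X$, such that
\[
\frac c{\Delta_j}\le\kappa_j(X)\le\frac C{\Delta_j}.
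\]
If $|a_j|=1$, then $\kappa_j(X)\le C$.
\end{theorem}

Since $\Delta_j>0$, this is a quantitative form of \cite[Theorems 1.1 and 1.3]{LLYZ} and of the boundedness results in \cite{CCKT,TY}. The constant $C$ cannot be independent of $N$; see the end of Section~\ref{sec:series}.

For the essential norm on $\F^2$ the dependence on $N$ can be removed. Let $\kappa_j^e$ be the least constant such that $\|W_j\|_e\le\kappa_j^e\|T\|_e$ whenever $T$ is bounded. For a finite set $\Lambda\subset\C\setminus\{0\}$, put
\[
\mu_p(\Lambda)=\inf\{\|g\|_p:\ g(0)=1,\ g=0\text{ on }\Lambda\}.
\]

\begin{theorem}\label{T2}
Let $\varphi_1,\dots,\varphi_N$ be pairwise distinct and let $a_j\ne0$. If $|a_j|=1$, or if no other symbol has slope $a_j$, then $\kappa_j^e=1$. Otherwise, with $\Lambda_j=\{(b_\ell-b_j)/s_j:\ell\ne j,\ a_\ell=a_j\}$,
\[
\max\{\mu_2(\Lambda_j),\ |a_j|\,\mu_1(\Lambda_j)\}\le\kappa_j^e\le4\mu_1(\Lambda_j).
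\]
\end{theorem}

This leads to complete answers for arbitrary sets of symbols. Let $k_w(z)=e^{z\bar w-|w|^2/2}$, and let $D(w,R)$ be the open disk with center $w$ and radius $R$. For a collection $\mathcal Z$ of families of points, counted with multiplicity, define
\[
D^+(\mathcal Z)=\limsup_{R\to\infty}\ \sup_{Z\in\mathcal Z}\ \sup_{w\in\C}\frac{\#(Z\cap D(w,R))}{\pi R^2}.
\]

\begin{theorem}\label{T3}
Let $\Phi$ be any set of affine maps with slopes of modulus at most one. For $0<|a|<1$, put $\Lambda(a)=\{b/\sqrt{1-|a|^2}:az+b\in\Phi\}$.
\begin{enumerate}
\item[\rm(i)] There is a constant $C$ with $\max_j\|W_j\|_e\le C\|T\|_e$ for all bounded finite sums with distinct symbols from $\Phi$ if and only if the sets $\Lambda(a)$ are $\delta$-separated for a common $\delta>0$ and $D^+(\{\Lambda(a):0<|a|<1\})<1/\pi$.
\item[\rm(ii)] Every compact series \eqref{eq:T} with distinct symbols from $\Phi$ and $\sum\|W_\ell\|<\infty$ has compact terms if and only if no $\Lambda(a)$ carries a relation $\sum c_\lambda k_\lambda=0$ with $0<\sum|c_\lambda|<\infty$.
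\end{enumerate}
\end{theorem}

Our last result assumes no bound on the terms. We call \eqref{eq:T} a \emph{pointwise series} if the weights are entire and $\sum_\ell u_\ell(z)f(\varphi_\ell(z))$ converges to $Tf(z)$ for every $f\in\F^2$ and $z\in\C$. The \emph{density} of the symbols is $D^+$ of the collection of families $(\varphi_\ell(z))_\ell$, $z\in\C$.

\begin{theorem}\label{T4}
Let $(\varphi_\ell)$ be a countable family of distinct affine maps of density less than $1/\pi$. Fix an index $j$ and one of the following properties of operators on $\F^2$: boundedness, compactness, or membership in $\Sp_r$ with $1\le r<\infty$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] Whenever a pointwise series with these symbols has the property, so does $W_j$.
\item[\rm(b)] Either $|a_j|\ge1$, or $a_j$ is an isolated point of the set of slopes $\{a_\ell\}$.
\end{enumerate}
For each of these properties, {\rm(b)$\Rightarrow$(a)} fails for some family of density $1/\pi$. For $\Sp_r$ with $0<r<1$, it fails for some family of density zero.
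\end{theorem}

A finite family has density zero and satisfies (b). We do not treat infinite series with non-affine symbols.

The papers \cite{LLYZ,CCKT,YY} isolate a summand at a fixed point $z$, by interpolation or by differentiation in the kernel variable. We adapt this idea to infinitely many terms by means of an $L^2$ extension theorem. It does not, however, detect the scales $s_j$ and $s_j^2$ in $\Delta_j$. To obtain them we restrict the kernel of $T$ to the graph of $\varphi_j$ and remove the other terms with the operator $\db$. Divided differences give the matching examples. For essential norms we separate the terms by slope, as is done by other means in \cite{CCKT}, and then average over Weyl operators.

Section~\ref{sec:prelim} collects preliminaries. Theorem~\ref{T1} is proved in Section~\ref{sec:norms}, Theorems~\ref{T2} and~\ref{T3} in Section~\ref{sec:compact}, and Theorem~\ref{T4} in Section~\ref{sec:series}.

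\section{Preliminaries}\label{sec:prelim}

\subsection{Fock spaces and weighted composition operators}

We refer to \cite{Zhu} for standard facts. One has $\|k_w\|_p=1$ and $|f(z)|e^{-|z|^2/2}\le\|f\|_p$. For $\epsilon>0$, the function $|f(z)|^\epsilon e^{-\epsilon|z|^2/2}$ is at most $C_\epsilon$ times its integral over $D(z,1)$; we call this the submean inequality. Let $\Gamma=\mathbb Z+i\mathbb Z$ and $Q_\nu=\nu+[0,1)^2$. The map $c\mapsto\sum_{\nu\in\Gamma+x}c_\nu k_\nu$ is bounded from $\ell^p$ to $\F^p$, uniformly in $x$.

The Weyl operators $U_xf=k_x\,f(\cdot-x)$ are isometries of every $\F^p$, and $U_xU_y=e^{-i\im(x\bar y)}U_{x+y}$. We write $C_af(z)=f(az)$ and
\[
m_{u,\varphi}(z)=|u(z)|e^{(|\varphi(z)|^2-|z|^2)/2},\qquad m_\ell=m_{u_\ell,\varphi_\ell}.
\]
A direct computation gives
\begin{equation}\label{eq:translate}
U_{-x}W_{u,\varphi}U_y=W_{v,\psi},\qquad\psi(z)=\varphi(z+x)-y,\quad m_{v,\psi}(z)=m_{u,\varphi}(z+x).
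\end{equation}
The function $\log m_\ell(z)+(1-|a_\ell|^2)|z-z_0|^2/2$ is subharmonic. Hence, for $D=D(z_0,\varrho)$ with area $|D|$,
\begin{equation}\label{eq:logmean}
\log m_\ell(z_0)\le\frac{(1-|a_\ell|^2)\varrho^2}4+\frac1{|D|}\int_D\log m_\ell\,dA.
\end{equation}
On $\F^2$, if $a_\ell\ne0$, then $W_\ell$ is bounded, compact or in $\Sp_r$ if and only if $m_\ell$ is bounded, tends to zero at infinity, or lies in $L^r$, respectively; see \cite{Le,Mengestie} and the summary in \cite{LLYZ}. Moreover $\sup m_\ell\le\|W_\ell\|\le|a_\ell|^{-1}\sup m_\ell$. If $a_\ell=0$, then $W_\ell$ is bounded exactly when $u_\ell\in\F^2$, and it has rank at most one.

Let $T$ be a finite sum \eqref{eq:T} or a bounded operator on $\F^2$. Its kernel is
\[
t(z,w)=(Tk_w)(z)e^{-|z|^2/2}.
\]
For $T=W_\ell$ we have $|t(z,w)|=m_\ell(z)e^{-|w-\varphi_\ell(z)|^2/2}$. The reproducing formula yields
\begin{equation}\label{eq:rep}
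Tf(z)e^{-|z|^2/2}=\frac1\pi\int_\C t(z,w)f(w)e^{-|w|^2/2}\,dA(w)
\end{equation}
for $f\in\F^2$, and also for $f\in\F^\infty$ if $T$ is a finite sum. Put
\[
[T]=\bigl\|\,w\mapsto\|Tk_w\|_q\,\bigr\|_{L^r},\qquad
t^*(z,w)=\sup_{\eta\in\C}e^{-|\eta|}|t(z,w+\eta)|,\qquad d(w)=\|t^*(\cdot,w)\|_{L^q}.
\]
Clearly $t^*(z,w)\le e^{|w-w'|}t^*(z,w')$. Since $\overline{t(z,w)}e^{|w|^2/2}$ is entire in $w$, the submean inequality gives
\begin{equation}\label{eq:max}
t^*(z,w)^\epsilon\le C_\epsilon\int_\C e^{-\epsilon|\eta|}|t(z,w+\eta)|^\epsilon\,dA(\eta).
\end{equation}
Taking $\epsilon=\min\{1,q,r\}$ and using Minkowski's inequality, we obtain
\begin{equation}\label{eq:d}
[T]\asymp\|d\|_{L^r}\asymp\|d\|_{\ell^r(\Gamma+x)},
\end{equation}
with constants depending only on $q$ and $r$.

\subsection{Schatten ideals}

For a bounded operator $S$ on $\F^2$, the trace formula and Jensen's inequality give
\begin{equation}\label{eq:trace}
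\|S\|_{\Sp_r}^r\le\frac1\pi\int_\C\|Sk_w\|_2^r\,dA(w)\qquad(r\le2),
\end{equation}
and the reverse inequality for $r\ge2$. Likewise, $\|S\|_{\Sp_r}^r\le\sum\|Se_n\|^r$ for $r\le2$ and any orthonormal basis $(e_n)$. A Toeplitz operator with symbol $h\in L^r$, $r\ge1$, has $\Sp_r$ norm at most $C\|h\|_{L^r}$ \cite[Chapter 6]{Zhu}.

\subsection{Densities}

We use two published results. The first is the one-point case of Ohsawa's extension theorem \cite{Ohsawa}. If $\psi$ is subharmonic on $\C$ and $\psi(0)>-\infty$, there is an entire $g$ with $g(0)=1$ and
\begin{equation}\label{eq:OT}
\int_\C\frac{|g(w)|^2e^{-\psi(w)}}{(1+|w|^2)^2}\,dA(w)\le Ce^{-\psi(0)},
\end{equation}
where $C$ is absolute. For the second, let $Z$ be separated, and suppose that the distance in $\F^2$ from $k_\lambda$ to the span of the other kernels $k_{\lambda'}$, $\lambda'\in Z$, is bounded below uniformly in $\lambda\in Z$. Then $Z$ is interpolating for $\F^2$ by Schuster and Seip \cite{SS}, and so $D^+(\{Z\})<1/\pi$ by Seip \cite{Seip}.

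The weight in the next proof is that of Berndtsson and Ortega-Cerd\`a \cite{BO}.

\begin{lemma}\label{lem:peak}
Let $R\ge1$ and $0<\theta<1$. Let $Z$ be a family of nonzero points with at most $\theta R^2$ members in each disk of radius $R$. There is an entire function $g$ vanishing on $Z$ such that
\[
g(0)=\prod_{\lambda\in Z}\min\{1,|\lambda|/R\},\qquad|g(w)|\le C_\theta e^{(1+\theta)|w|^2/4}.
\]
\end{lemma}

\begin{proof}
Let $\chi(x)=\log x^2+1-x^2$ for $x<1$, and $\chi(x)=0$ for $x\ge1$. The function $v(w)=\sum_\lambda\chi(|w-\lambda|/R)$ is nonpositive, and its Laplacian is
\[
4\pi\sum_\lambda\delta_\lambda-4R^{-2}\#(Z\cap D(w,R))\ge-4\theta.
\]
Thus $\psi=v+\theta|w|^2$ is subharmonic. Also $e^{\psi(0)/2}\ge\prod\min\{1,|\lambda|/R\}$. Let $g$ be this product times the function in \eqref{eq:OT}. It vanishes on $Z$, because $e^{-\psi}$ is not integrable near any point of $Z$. Since $v\le0$, we have $\int|g|^2e^{-\theta|w|^2}(1+|w|^2)^{-2}dA\le C$. The submean inequality gives $|g(w)|\le C(1+|w|^2)e^{\theta|w|^2/2}$, which suffices.
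\end{proof}

\section{Boundedness and Schatten-class norms}\label{sec:norms}

We first reduce all the quasi-norms to $[T]$. For operator norms, the qualitative form of this kernel test is due to \cite{CCKT}. Here we need constants that do not depend on the symbols. The proof uses the splitting method of Luecking \cite{Luecking}; related block estimates appear in \cite{YY}.

\begin{lemma}\label{lem:test}
If $T$ is a sum of $N$ weighted composition operators with affine symbols, then $\|T\|_X\asymp[T]$, with constants depending only on $N$ and the exponents of $X$.
\end{lemma}

\begin{proof}
Put $\delta(z,w)=\min_\ell|w-\varphi_\ell(z)|$. We claim that
\begin{equation}\label{eq:decay}
|t(z,w)|\le Ce^{-\delta(z,w)^2/(4N)}t^*(z,w).
\end{equation}
By \eqref{eq:translate} we may take $w=0$. Let $w_\ell=\varphi_\ell(z)$ and
\[
g(\zeta)=1-\prod_\ell\bigl(1-e^{(\zeta\bar w_\ell-|w_\ell|^2)/(2N)}\bigr).
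\]
Then $g(w_\ell)=1$ for all $\ell$, so $Tg(z)=Tk_0(z)$. Expanding the product gives $|g(\zeta)|\le2^Ne^{|\zeta|^2/4-\delta(z,0)^2/(4N)}$. Now \eqref{eq:decay} follows from \eqref{eq:rep}.

\emph{Upper bound.} Let $f_\nu=\int_{Q_\nu}|f(w)|e^{-|w|^2/2}dA(w)$, so that $\|(f_\nu)\|_{\ell^p}\le C\|f\|_p$. Since $\sum_\nu e^{-\delta(z,\nu)^2/(8N)}\le C$, formulas \eqref{eq:rep} and \eqref{eq:decay} give
\[
|Tf(z)|e^{-|z|^2/2}\le C\sup_\nu f_\nu\,t^*(z,\nu),\qquad\text{hence}\quad\|Tf\|_q\le C\|(f_\nu d(\nu))\|_{\ell^q}.
\]
H\"older's inequality and \eqref{eq:d} settle the operator norms. For $\Sp_r$ with $r>2$, the same estimate shows that $T^*T$ is dominated by the Toeplitz operator with symbol $Cd^2\in L^{r/2}$. For $r\le2$ use \eqref{eq:trace}.

\emph{Lower bound.} This is immediate when $r=\infty$. For $\Sp_r$ with $r\ge2$ it is the reverse of \eqref{eq:trace}. In the remaining cases $r<\infty$. Replace $T$ by the operator $f\mapsto\mathbf 1_{D(0,\varrho)}e^{-|z|^2/2}Tf$ into $L^q$, and $t$ by $\mathbf 1_{D(0,\varrho)}(z)t(z,w)$. Then $[T]$ is finite, and \eqref{eq:d} and \eqref{eq:decay} remain valid. It suffices to obtain a bound independent of $\varrho$.

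Fix $x\in Q_0$ and $L\ge1$, and let $Jc=\sum_{\nu\in\Gamma+x}c_\nu k_\nu$. Write $TJ=A+E$, where the columns of $A$ are
\[
A_\nu=t(\cdot,\nu)\mathbf 1_{\{\delta(\cdot,\nu)<L\}}.
\]
Only finitely many of them are nonzero. By \eqref{eq:decay},
\[
|Ec(z)|\le Ce^{-L^2/(8N)}\sup_\nu|c_\nu|t^*(z,\nu),\qquad\|E_\nu\|_{L^q}\le Ce^{-L^2/(4N)}d(\nu).
\]
Let $\|\cdot\|_X$ also denote the corresponding quasi-norm for operators from $\ell^p$ to $L^q$. The first estimate, for operator norms, and the second, for $\Sp_r$ with $r<2$, give $\|E\|_X\le Ce^{-L^2/(8N)}[T]$.

Draw an arrow from $\nu$ to $\nu'\ne\nu$ if there are $z,k,\ell$ with
\[
|a_\ell|\le|a_k|,\qquad|\nu-\varphi_k(z)|<L,\qquad|\nu'-\varphi_\ell(z)|<L.
\]
For fixed $\nu,k,\ell$, the possible values of $\varphi_\ell(z)$ form a set of diameter at most $2L$. So at most $CL^2$ arrows leave each vertex. Every finite subgraph therefore has a vertex of degree at most $2CL^2$, and by induction it can be properly colored with $2CL^2+1$ colors.

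Columns of $A$ of one color have disjoint supports. The restriction of $A$ to one color thus has $X$-norm equal to the $\ell^r$ norm of the numbers $\|A_\nu\|_{L^q}$ of that color. Summing over the colors and adding the columns of $E$, we get
\[
\sum_{\nu\in\Gamma+x}\|t(\cdot,\nu)\|_{L^q}^r\le CL^2\bigl(\|T\|_X^r+e^{-rL^2/(8N)}[T]^r\bigr).
\]
Integrate over $x\in Q_0$, and take $L$ large enough to absorb the last term.
\end{proof}

The next lemma also covers series. Suppose that, for some $R\ge1$ and $0<\theta<1$,
\begin{equation}\label{eq:dens}
\#\{\ell:|\varphi_\ell(z)-w|<R\}\le\theta R^2\qquad(z,w\in\C).
\end{equation}
Every family of density less than $1/\pi$ satisfies this. For $N$ symbols one can take $R^2=2N$ and $\theta=1/2$. With $j$ fixed, we write $h_\ell=\varphi_\ell-\varphi_j$.

\begin{lemma}\label{lem:local}
Let $T$ be a finite sum, or a pointwise series bounded on $\F^2$, whose symbols are distinct affine maps satisfying \eqref{eq:dens}. For every $D=D(z_0,\varrho)$ and $\epsilon>0$,
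\[
m_j(z_0)\prod_{\ell\ne j}\min\{1,\sup_D|h_\ell|\}\le C_{R,\theta}\,e^{(1-|a_j|^2)\varrho^2/4}\Bigl(\frac1{|D|}\int_Dt^*(z,\varphi_j(z))^\epsilon\,dA(z)\Bigr)^{1/\epsilon}.
\]
\end{lemma}

\begin{proof}
For $z$ outside a countable set, Lemma~\ref{lem:peak} applies to $Z=(h_\ell(z))_{\ell\ne j}$. The function $f=U_{\varphi_j(z)}g$ vanishes at $\varphi_\ell(z)$ for all $\ell\ne j$. Thus \eqref{eq:rep} gives
\begin{equation}\label{eq:point}
m_j(z)\prod_{\ell\ne j}\min\{1,|h_\ell(z)|/R\}\le C_\theta\,t^*(z,\varphi_j(z)).
\end{equation}

Every nonzero affine function $h$ satisfies, with an absolute constant,
\begin{equation}\label{eq:logaff}
\int_D\log^+\frac R{|h|}\,dA\le|D|\log^+\frac R{\sup_D|h|}+C\,\bigl|D\cap\{|h|<2R\}\bigr|.
\end{equation}
If $\sup_D|h|<2R$, this holds because the mean of $\log(\sup_D|h|/|h|)$ over $D$ is bounded by an absolute constant. Otherwise we may assume that $|h(z_1)|<R$ for some $z_1\in D$. Then $\varrho_1=R/|h'|$ is at most $2\varrho$, and the left side is at most $\pi\varrho_1^2/2$. On the other hand, $|h|<2R$ on $D\cap D(z_1,\varrho_1)$, which has area at least $c\varrho_1^2$.

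Sum \eqref{eq:logaff} over $h=h_\ell$. By \eqref{eq:dens}, the last terms add up to at most $CR^2|D|$, and at most $R^2$ of the first terms are nonzero. Now average the logarithm of \eqref{eq:point} over $D$, and apply \eqref{eq:logmean} and Jensen's inequality.
\end{proof}

When $|a_j|$ is close to one we need a finer estimate. For an affine function $\gamma$, put $\|\gamma\|=|\gamma(0)|+|\gamma'(0)|$.

\begin{lemma}\label{lem:dbar}
Let $0<\epsilon\le1$, let $\gamma_1,\dots,\gamma_n$ be nonzero affine functions, and let $v_0,\dots,v_n$ be entire. Then $\tau(\xi)=v_0(\xi)+\sum_{\ell=1}^nv_\ell(\xi)e^{\gamma_\ell(\xi)\bar\xi}$ satisfies
\[
|v_0(0)|\prod_{\ell=1}^n\min\{1,\|\gamma_\ell\|\}\le C_{n,\epsilon}\|\tau\|_{L^\epsilon(D(0,3))}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $f$ be smooth near the closed unit disk and satisfy $|\db^kf|\le C_0\sum_{i<k}|\db^if|$ there, with $k\ge2$. We show, by the device of Hardy--Littlewood and Fefferman--Stein \cite{FS}, that
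\begin{equation}\label{eq:interior}
|\db f(0)|\le C(k,C_0,\epsilon)\|f\|_{L^\epsilon(D(0,1))}.
\end{equation}
By Green's formula, a smooth function $G$ differs at $\xi$ from its mean on any circle about $\xi$ of radius at most $\varrho$ by at most $2\varrho\sup_{D(\xi,\varrho)}|\db G|$. Average $G=\db^if$ against a radial bump function and integrate by parts. This gives
\[
|\db^if(\xi)|\le C\varrho^{-i-2}\int_{D(\xi,\varrho)}|f|\,dA+2\varrho\sup_{D(\xi,\varrho)}|\db^{i+1}f|.
\]
Let $B=\max_{i<k}\sup_{|\xi|<1}(1-|\xi|)^{i+2/\epsilon}|\db^if(\xi)|$, which is finite. By hypothesis, the same supremum for $i=k$ is at most $CB$. Take $\varrho=\eta(1-|\xi|)$ with $\eta\le1/2$, and write $|f|=|f|^{1-\epsilon}|f|^\epsilon$ in the integral. We obtain
\[
B\le C_\eta B^{1-\epsilon}\|f\|_{L^\epsilon}^\epsilon+C\eta B.
\]
For small $\eta$ this proves \eqref{eq:interior}.

\emph{Step 2.} Put $\omega=1/(4n+4)$. Choose $\varrho_0\in[1,2]$ at distance at least $2\omega$ from the moduli of the zeros of the $\gamma_\ell$. For $0\le k\le n$, let
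\[
A_k=\bigl\{\xi:\bigl||\xi|-\varrho_0\bigr|<\omega(k+1)/(n+1)\bigr\}.
\]
On $A_n$ we have $c_n\|\gamma_\ell\|\le|\gamma_\ell|\le3\|\gamma_\ell\|$. Order the functions so that $\|\gamma_1\|\le\dots\le\|\gamma_n\|$, and define on $A_n$
\[
\tau_n=\tau,\qquad\tau_{k-1}=\tau_k-\gamma_k^{-1}\db\tau_k.
\]
By induction, $\tau_k=v_0+\sum_{\ell\le k}v_{k\ell}e^{\gamma_\ell\bar\xi}$ with $v_{k\ell}$ holomorphic on $A_n$. In particular, $\tau_0=v_0$ and
\[
\db(\db-\gamma_1)\cdots(\db-\gamma_k)\tau_k=0.
\]
Rescale this equation on disks centered in $A_{k-1}$ with radius $\varrho=\omega/((n+1)(1+\|\gamma_k\|))$. Its coefficients are then bounded in terms of $n$, so \eqref{eq:interior} gives
\[
|\db\tau_k(\xi)|^\epsilon\le C\varrho^{-\epsilon-2}\int_{D(\xi,\varrho)}|\tau_k|^\epsilon\,dA\qquad(\xi\in A_{k-1}).
\]
Integrating over $A_{k-1}$, we obtain
\[
\|\tau_{k-1}\|_{L^\epsilon(A_{k-1})}\le C(1+\|\gamma_k\|^{-1})\|\tau_k\|_{L^\epsilon(A_k)}.
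\]
Finally, $|v_0(0)|\le C\|v_0\|_{L^\epsilon(A_0)}$ by subharmonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{lem:test}, we may replace $\|\cdot\|_X$ by $[\,\cdot\,]$. Write $a=a_j$, $s=s_j$ and $\epsilon=\min\{1,q,r\}$.

\emph{Upper bound for $|a|\le1/2$.} Here $s^2\ge3/4$, and $\sup_{D(z_0,1)}|h_\ell|=|h_\ell(z_0)|+|a_\ell-a|$. Apply Lemma~\ref{lem:local} with $\varrho=1$, and use $t^*(z,\varphi_j(z))\le e^{|w-\varphi_j(z)|}t^*(z,w)$. For every $w$ this yields
\[
\Delta_j\,m_j(z_0)e^{-|w-\varphi_j(z_0)|^2/2}\le C\|t^*(\cdot,w)\|_{L^q(D(z_0,1))}.
\]
Taking the $L^q$ norm in $z_0$ gives $\Delta_j\|W_jk_w\|_q\le Cd(w)$. By \eqref{eq:d}, $\Delta_j[W_j]\le C[T]$.

\emph{Upper bound for $1/2<|a|\le1$.} Fix $z_0$. By \eqref{eq:translate}, we may assume for the moment that $z_0=0$ and $\varphi_j(z)=az$. Then
\[
t(z,az)=e^{-s^2|z|^2/2}\Bigl(u_j(z)+\sum_{\ell\ne j}u_\ell(z)e^{\bar ah_\ell(z)\bar z}\Bigr).
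\]
Suppose that $|a|<1$. Put $z=\xi/s$ and apply Lemma~\ref{lem:dbar} with $\gamma_\ell(\xi)=\bar ah_\ell(\xi/s)/s$. Note that
\[
\|\gamma_\ell\|=|a|\bigl(|h_\ell(0)|/s+|a_\ell-a|/s^2\bigr).
\]
Undo the translation and use $|t(z,w)|\le\|Tk_w\|_q$. With $D=D(z_0,3/s)$, we get
\[
\Delta_j\,m_j(z_0)\le C\Bigl(\frac1{|D|}\int_D\|Tk_{\varphi_j(z)}\|_q^\epsilon\,dA(z)\Bigr)^{1/\epsilon}.
\]
Averaging is a contraction on $L^{r/\epsilon}$, so $\Delta_j\|m_j\|_{L^r}\le C[T]$.

If $|a|=1$, use the substitution $z=\xi/\eta$ instead and let $\eta\to0$. Then every $\|\gamma_\ell\|$ tends to infinity. We obtain $m_j\le C[T]$ if $r=\infty$, and $m_j=0$ if $r<\infty$.

It remains to check that $[W_j]\le C\|m_j\|_{L^r}$. Put $m^*(z)=\sup_\eta e^{-|\eta|}m_j(z+\eta)$. By \eqref{eq:logmean}, $m_j$ satisfies the submean inequality, so $\|m^*\|_{L^r}\le C\|m_j\|_{L^r}$ as in \eqref{eq:d}. Since $|a|>1/2$,
\[
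\|W_jk_{\varphi_j(z_1)}\|_q\le C\bigl\|m_j(z)e^{-|z-z_1|^2/8}\bigr\|_{L^q(dA(z))}\le Cm^*(z_1).
\]
Taking the $L^r$ norm in $z_1$ proves the claim.

\emph{Lower bound.} Let $|a|<1$ and fix $z_0$. Again normalize so that $z_0=0$ and $\varphi_j(z)=az$. Put $\delta_\ell=|a_\ell-a|/s^2+|h_\ell(0)|/s$, and give weight zero to the symbols with $\delta_\ell>1/10$. Rename $\varphi_j$ as $\varphi_0$ and the other remaining symbols as $\varphi_1,\dots,\varphi_n$. The product $\Pi=\delta_1\cdots\delta_n$ is at most $10^N$ times the product in the definition of $\Delta_j$ at $z_0$. So it suffices to find weights with $[T]\le C\Pi[W_0]$ and $0<[W_0]<\infty$.

Let $P$ be a constant multiple of $\prod_{1\le k<\ell\le n}(\varphi_k-\varphi_\ell)$, normalized so that the largest coefficient of $P(\xi/s)$ has modulus one. Using divided differences, define
\[
Tf=P\,\prod_{\ell=1}^n(\varphi_0-\varphi_\ell)\ f[\varphi_0,\dots,\varphi_n].
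\]
All denominators cancel, so $T$ has the form \eqref{eq:T} with polynomial weights and $u_0=P$.

Put $x=s|z|$ and $y_\ell=|w-\varphi_\ell(z)|$. Since $|h_\ell(z)|\le s\delta_\ell(1+x)$ and $\delta_\ell\le1/10$, we have
\[
|\varphi_\ell(z)|^2-|z|^2\le1-x^2/2,\qquad s|w|\le y_\ell+2x+1\qquad(0\le\ell\le n).
\]
The Hermite--Genocchi formula and the convexity of $|k_w|$ give
\[
\bigl|k_w[\varphi_0(z),\dots,\varphi_n(z)]\bigr|\le|w|^n\max_\ell|k_w(\varphi_\ell(z))|.
\]
Consequently,
\[
|t(z,w)|\le C\Pi(1+x)^{N^2}(s|w|)^n\sum_\ell e^{-x^2/4-y_\ell^2/2}\le C\Pi\,e^{-s|w|}\sum_\ell e^{-(x^2+y_\ell^2)/8}.
\]
As $s^2+|a_\ell|^2\ge4/5$, the last sum has $L^q$ norm in $z$ at most $C$. Hence $[T]\le C\Pi s^{-2/r}$, and the same estimate shows that $[W_0]<\infty$.

Now choose $|\lambda|=1$ with $a\lambda=|a|$. Evaluating $W_0k_w$ at $\lambda w$ gives
\[
\|W_0k_w\|_q\ge|P(\lambda w)|e^{-(s^2+(1-|a|)^2)|w|^2/2}\ge|P(\lambda w)|e^{-s^2|w|^2}.
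\]
All quasi-norms on the polynomials of degree at most $N^2$ are equivalent. Therefore $[W_0]\ge cs^{-2/r}$, which completes the proof.
\end{proof}

\section{Compactness}\label{sec:compact}

All operators in this section act on $\F^2$. We write $T_a=\sum_{a_\ell=a}W_\ell$.

\begin{lemma}\label{lem:slopes}
Let \eqref{eq:T} be a finite or countable sum with distinct symbols and $\sum\|W_\ell\|<\infty$. Then $\|T_a\|_e\le\|T\|_e$ for $a\ne0$. If $|a_j|=1$, then $\|W_j\|_e\le\|T\|_e$.
\end{lemma}

\begin{proof}
Discard the compact operator $T_0$. Embed $\F^2$ in $L^2(dA/\pi)$ by $f\mapsto fe^{-|z|^2/2}$, and extend all operators by zero. Then $W_\ell$ is an integral operator whose kernel satisfies $|t_\ell(z,w)|\le\|W_\ell\|e^{-|w-\varphi_\ell(z)|^2/2}$.

Let $\chi$ be a continuous unimodular character of $\C\setminus\{0\}$, and let $M_\chi$ be multiplication by $\chi$. The operator $M_\chi^*W_\ell M_\chi-\chi(a_\ell)W_\ell$ has kernel $(\chi(w/z)-\chi(a_\ell))t_\ell(z,w)$, and it is compact. Indeed, the part where $|w-\varphi_\ell(z)|\ge L$ has small norm for large $L$, by the Schur test. On the rest, $\chi(w/z)\to\chi(a_\ell)$ uniformly as $z\to\infty$, so the part with large $|z|$ also has small norm. What remains is Hilbert--Schmidt. It follows that
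\[
\Bigl\|\sum_\ell\chi(a_\ell/a)W_\ell\Bigr\|_e=\|T\|_e.
\]
For all but countably many real $\lambda$, the character $\chi(z)=|z|^{i\lambda}z/|z|$ satisfies $\chi(a_\ell/a)\ne1$ whenever $a_\ell\ne a$. Apply the identity to $\chi,\chi^2,\dots$ and take Ces\`aro means. These converge in norm to $T_a$.

Now let $a_\ell=a$ with $|a|=1$. By Liouville's theorem, $W_\ell$ is a multiple of $C_aU_{-b_\ell}$. Hence $U_{-x}W_\ell U_{ax}=e^{2i\im(b_\ell\overline{ax})}W_\ell$. Choose $x_0$ for which these multipliers are distinct. Ces\`aro means over $x=x_0,2x_0,\dots$ then give $\|W_j\|_e\le\|T_a\|_e$.
\end{proof}

Fix $0<|a|<1$, put $s=(1-|a|^2)^{1/2}$, and define
\[
\sigma_\beta(S)=U_{\bar a\beta/s}\,S\,U_{-\beta/s}\qquad(\beta\in\C).
\]
The Weyl relations give $\sigma_\eta\sigma_\beta=e^{i\im(\eta\bar\beta)}\sigma_{\eta+\beta}$. If $V$ has weight $v$ and symbol $az$, then
\begin{equation}\label{eq:sigma}
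(\sigma_\beta V)f(z)=e^{-|\beta|^2/2}\,v(z-\bar a\beta/s)\,f(az+s\beta).
\end{equation}
Thus every bounded weighted composition operator with symbol $az+s\beta$ equals $\sigma_\beta V$ for a bounded $V$ with symbol $az$. For such $V$ and fixed $f,z$, the function
\[
G(\beta)=e^{|\beta|^2/2}(\sigma_\beta V)f(z)
\]
belongs to $\F^\infty$. The next lemma uses the Gaussian average from the proof of the Stone--von Neumann theorem.

\begin{lemma}\label{lem:average}
For $g\in\F^1$ there is a linear map $\E_g$ on the bounded operators, of norm at most $4\|g\|_1$ and preserving compactness, such that
\[
\E_g(\sigma_\beta V)=g(\beta)e^{-|\beta|^2/2}V
\]
for all $\beta$ and all bounded $V$ with symbol $az$.
\end{lemma}

\begin{proof}
Define, by weak integrals,
\[
\E=\frac1\pi\int_\C e^{-|\eta|^2/2}\sigma_\eta\,dA(\eta),\qquad
\E_g=\frac1\pi\int_\C g(\eta)e^{-|\eta|^2/2}\,\E\sigma_{-\eta}\,dA(\eta).
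\]
The norm bound is immediate. Compactness is preserved because $\eta\mapsto\sigma_\eta(K)$ is norm continuous for compact $K$. By the reproducing formula,
\[
(\E\sigma_\beta V)f(z)=\frac{e^{-|\beta|^2/2}}\pi\int_\C G(\eta+\beta)e^{-\beta\bar\eta-|\eta|^2}dA(\eta)=e^{-|\beta|^2/2}G(0).
\]
So $\E\sigma_\beta V=e^{-|\beta|^2/2}V$, and therefore $\E\sigma_{-\eta}\sigma_\beta V=k_\eta(\beta)e^{-|\beta|^2/2}V$. A second use of the reproducing formula finishes the proof.
\end{proof}

\begin{lemma}\label{lem:repeat}
Let $S_1,\dots,S_N$ be compact weighted composition operators whose symbols have a common slope $a\ne0$. There are bounded weighted composition operators $\widehat S_\ell$ with the same symbols such that $\|\sum c_\ell\widehat S_\ell\|_e=\|\sum c_\ell S_\ell\|$ for all scalars $c_\ell$.
\end{lemma}

\begin{proof}
Choose finite rank orthogonal projections $P_k$ with $\sum_k\|S_\ell-P_kS_\ell P_k\|<\infty$ for each $\ell$. Since $U_x\to0$ weakly as $x\to\infty$, we can choose $x_k$ inductively so that
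\[
\|P_iU_{-x_i}U_{x_k}P_k\|+\|P_iU_{-ax_i}U_{ax_k}P_k\|\le8^{-k}\qquad(i<k).
\]
On $\bigoplus_kP_k\F^2$ define $A(f_k)=\sum U_{x_k}f_k$ and $B(f_k)=\sum U_{ax_k}f_k$. Both $A^*A-I$ and $B^*B-I$ are compact. The series
\[
\widehat S_\ell=\sum_kU_{x_k}S_\ell U_{-ax_k}
\]
converges strongly, and its sum differs from $A(\bigoplus_kP_kS_\ell P_k)B^*$ by a compact operator. Each term has the symbol of $S_\ell$ by \eqref{eq:translate}, and hence so does the sum. For $S=\sum c_\ell S_\ell$, we conclude that $\|\sum c_\ell\widehat S_\ell\|_e=\limsup_k\|P_kSP_k\|=\|S\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If $T$ is bounded, all summands are bounded by Theorem~\ref{T1}. There is a bounded noncompact operator with symbol $\varphi_j$: use Lemma~\ref{lem:repeat} if $|a_j|<1$, and a unitary operator if $|a_j|=1$. So $\kappa_j^e\ge1$, and the first assertion follows from Lemma~\ref{lem:slopes}.

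Now let $a=a_j$ with $0<|a|<1$. By \eqref{eq:translate} we may assume $b_j=0$. Write $T_a=\sum\sigma_{\beta_\ell}V_\ell$ with $\beta_\ell=b_\ell/s$. If $g(0)=1$ and $g=0$ on $\Lambda_j$, then $\E_g(T_a)=W_j$. Hence
\[
\|W_j\|_e\le4\|g\|_1\|T_a\|_e\le4\|g\|_1\|T\|_e.
\]

For the lower bound, let $\ell$ run over the indices with $a_\ell=a$. The operators $S_\ell=\sigma_{\beta_\ell}(C_a)$ are compact and have norm one. Put $S=\sum c_\ell S_\ell$ and $H=\sum\bar c_\ell k_{\beta_\ell}$. Lemma~\ref{lem:repeat} gives $|c_j|\le\kappa_j^e\|S\|$. By \eqref{eq:sigma},
\[
Sf(z)=\ip{f(az+s\,\cdot)}H,\qquad S^*f(w)=H(sw)f(\bar aw).
\]
The first formula and the unitary invariance of Gaussian measure on $\C^2$ give $\|S\|\le\|H\|_2$. The second gives $\|S\|\le|a|^{-1}\|H\|_\infty$.

Thus the functional $H\mapsto\bar c_j$ on the span of the $k_{\beta_\ell}$ has norm at most $\kappa_j^e$ with respect to $\|\cdot\|_2$, and at most $\kappa_j^e/|a|$ with respect to $\|\cdot\|_\infty$. Any $g$ that represents it as $\ip Hg$ satisfies $g(0)=1$ and vanishes on $\Lambda_j$. The first bound therefore gives $\mu_2(\Lambda_j)\le\kappa_j^e$. By the second bound and the Hahn--Banach theorem in $C_0(\C)$, there is a measure $\nu$ of mass at most $\kappa_j^e/|a|$ with $\bar c_j=\int H(\eta)e^{-|\eta|^2/2}d\bar\nu(\eta)$. Then $g=\int k_\eta\,d\nu(\eta)$ represents the functional, and $\|g\|_1\le\kappa_j^e/|a|$.
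\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(i) Suppose that the geometric conditions hold. Then there are $R\ge1$ and $\theta<1$ for which Lemma~\ref{lem:peak} applies to every $\Lambda_j$. It gives $\mu_1(\Lambda_j)\le C_\theta\max\{1,R/\delta\}^{R^2}$. Theorem~\ref{T2} yields the uniform estimate, since bounded summands with $a_j=0$ are compact.

Conversely, suppose that the estimate holds with constant $C\ge1$. Then $\mu_2(\Lambda_j)\le C$ always, by Theorem~\ref{T2}. After a Weyl translation, this says that each $k_\lambda$, $\lambda\in\Lambda(a)$, is at distance at least $1/C$ from the span of the others. In particular, $1-e^{-|\lambda-\lambda'|^2}\ge C^{-2}$ for distinct points, which is the required separation.

If the density were at least $1/\pi$, there would be finite sets $Z_n$, each contained in some $\Lambda(a)$ and in a disk of radius $R_n\to\infty$, with $\liminf\#Z_n/R_n^2\ge1$. Translate them far apart. Since $U_x\to0$ weakly, we can arrange that $\|\sum f_n\|_2^2\ge\frac12\sum\|f_n\|_2^2$ whenever $f_n$ lies in the span of the kernels of the $n$th set. In the union $Z$, each kernel is at distance at least $1/(\sqrt2C)$ from the span of the others, yet $D^+(\{Z\})\ge1/\pi$. This contradicts the results of \cite{SS,Seip} stated in Section~\ref{sec:prelim}.

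(ii) Suppose that there is no relation and that $T$ is compact. Terms with $a_j=0$ are compact, and so are those with $|a_j|=1$, by Lemma~\ref{lem:slopes}. For $0<|a|<1$, that lemma shows that $T_a=\sum\sigma_{\beta_\ell}V_\ell$ is compact, where $\beta_\ell\in\Lambda(a)$. Let $\omega$ be a bounded linear functional vanishing on the compact operators. By Lemma~\ref{lem:average},
\[
0=\omega(\E_{k_\eta}T_a)=\Bigl\langle k_\eta,\sum_\ell\overline{\omega(V_\ell)}\,k_{\beta_\ell}\Bigr\rangle\qquad(\eta\in\C).
\]
As $\sum|\omega(V_\ell)|<\infty$, all $\omega(V_\ell)$ vanish. By the Hahn--Banach theorem, each $V_\ell$ is compact.

Conversely, let $\sum\bar c_\ell k_{\beta_\ell}=0$ be a relation in $\Lambda(a)$. Pairing it with $G\in\F^\infty$ gives $\sum c_\ell G(\beta_\ell)e^{-|\beta_\ell|^2/2}=0$. Hence $\sum c_\ell\sigma_{\beta_\ell}V=0$ for every bounded $V$ with symbol $az$. Take $V$ noncompact.
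\end{proof}

\section{Infinite sums}\label{sec:series}

\begin{proof}[Proof of Theorem~\ref{T4}]
Write $a=a_j$. By \eqref{eq:translate} we may assume $\varphi_j(z)=az$. Fix $R$ and $\theta$ as in \eqref{eq:dens}.

\emph{{\rm(b)} implies {\rm(a)}.} Let $T$ be bounded and put $M(z)=t^*(z,az)$. Since $M(z)\le\|T^*k_z\|_2$, the function $M$ is bounded, and it tends to zero at infinity if $T$ is compact.

Suppose that $|a|\ge1$. Let $\varrho\to\infty$ in Lemma~\ref{lem:local}, with $\epsilon=1$. Only finitely many factors of the product differ from one, and the product tends to $\prod_{\ell\ne j,\,a_\ell=a}\min\{1,|b_\ell|\}>0$. So $m_j$ is bounded, and it vanishes identically if $|a|>1$ or $T$ is compact. This gives (a).

Suppose that $|a|<1$ and that $a$ is an isolated slope. Only finitely many $\ell$ have $|b_\ell|<1$. Hence $\sup_{D(z_0,1)}|h_\ell|$ is bounded below, uniformly in $z_0$ and $\ell\ne j$. At most $R^2$ of these suprema are less than one. Lemma~\ref{lem:local} gives
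\[
m_j(z_0)\le C\int_{D(z_0,1)}M\,dA.
\]
If $a=0$, then $\|M\|_{L^2}\le C\|T\|$ by \eqref{eq:max}. So $u_j\in\F^2$, and $W_j$ is bounded and has rank at most one. If $a\ne0$, boundedness and compactness follow from the criteria in Section~\ref{sec:prelim}.

Finally, let $a\ne0$ and $T\in\Sp_r$ with $r\ge1$, and take a Schmidt expansion $T=\sum\lambda_n\ip{\cdot}{f_n}g_n$. Since $\sum_n|\ip{k_w}{f_n}\ip{g_n}{k_z}|\le1$, H\"older's inequality gives
\[
|t(z,w)|^r\le\sum_n\lambda_n^r|\ip{k_w}{f_n}\ip{g_n}{k_z}|.
\]
By the Cauchy--Schwarz inequality, $\int|t(z,az+\eta)|^rdA(z)\le\pi|a|^{-1}\|T\|_{\Sp_r}^r$ for every $\eta$. Now \eqref{eq:max} with $\epsilon=1$ shows that $M\in L^r$. Thus $m_j\in L^r$ and $W_j\in\Sp_r$.

\emph{{\rm(a)} implies {\rm(b)}.} Suppose that (b) fails. Then $|a|<1$, and there are distinct slopes $a_{\ell_k}\ne a$ tending to $a$. Let $x_k$ be the zero of $h_{\ell_k}$. Since $|(a_{\ell_k}-a)x_k|=|b_{\ell_k}|\ge1$ for large $k$, we have $x_k\to\infty$. Pass to a subsequence such that $|x_k|\ge k$, $|a_{\ell_k}|\le(1+|a|)/2$, and
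\[
\|C_a-C_{a_{\ell_k}}\|_{\Sp_1}\le2^{-k},\qquad\sum_{i\ne k}i\,e^{-s_j^2|x_i-x_k|^2/2}\le1.
\]
Define
\[
W_j=\sum_kk\,U_{x_k}C_aU_{-ax_k},\qquad W_{\ell_k}=-k\,U_{x_k}C_{a_{\ell_k}}U_{-ax_k},
\]
and let all other terms be zero. By \eqref{eq:translate}, these operators have the required symbols. The function $m$ associated with $U_xC_{a'}U_y$ is $e^{-(1-|a'|^2)|z-x|^2/2}$, so all the series converge absolutely and locally uniformly in $z$. The sum
\[
T=\sum_kk\,U_{x_k}(C_a-C_{a_{\ell_k}})U_{-ax_k}
\]
belongs to $\Sp_1$. However $m_j(x_k)\ge k-1$, so $W_j$ is unbounded.

\emph{The critical density.} Take as symbols the constants $\lambda\in\sqrt\pi\,\Gamma$. They have density $1/\pi$ and satisfy (b). The kernels $k_\lambda$ with $\lambda\ne0$ are complete in $\F^2$ \cite{BBGK}. So there are finite sums $v_i=1+\sum_{\lambda\ne0}c_{i\lambda}k_\lambda$ with $\|v_i\|_2\le2^{-i}$. Let $e_n=z^n/\sqrt{n!}$, and choose $n_1<n_2<\cdots$ with
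\[
\Bigl(1+\sum_\lambda|c_{i\lambda}|\Bigr)\sup_{|z|\le i}|e_{n_i}(z)|\le2^{-i}.
\]
The operator $Tf=\sum_i\ip f{v_i}e_{n_i}$ belongs to every $\Sp_r$. It is an absolutely convergent pointwise series $\sum_\lambda u_\lambda f(\lambda)$ with entire weights. But $u_0=\sum_ie_{n_i}$ is not in $\F^2$, so the corresponding term is unbounded.

\emph{Exponents $r<1$.} Take $\varphi_\ell(z)=z/8+\ell$, $\ell\in\mathbb Z$. This family has density zero and satisfies (b). Put $c_n=(n\log^2n)^{-1/2}$ for $n\ge2$. The operator $C_{1/2}U_yC_{1/2}$ has slope $1/4$ and $m(z)=e^{-3(|z|^2+|z/2-y|^2)/8}$, so its norm is at most $Ce^{-c|y|^2}$. As $(c_n)\in\ell^2$, expanding $A^*A$ and $B^*B$ for partial sums shows that
\[
A=\sum_nc_nU_{8n}C_{1/2},\qquad B=\sum_nc_nU_nC_{1/2}
\]
converge in norm. Hence
\[
T=AC_{1/2}B^*=\sum_{i,n}c_ic_n\,U_{8i}C_{1/8}U_{-n}
\]
belongs to $\Sp_r$ for every $r>0$.

The $(i,n)$ term has symbol $\varphi_{n-i}$. Applied to $f$ and evaluated at $z$, it has modulus
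\[
e^{|z|^2/2}\,c_ic_n\,e^{-63|z-8i|^2/128}\,|\ip f{k_{z/8+n-i}}|.
\]
The Cauchy--Schwarz inequality in $n$ shows that the double series converges absolutely and locally uniformly. Grouping by $n-i$, we see that $T$ is a pointwise series with
\[
W_0=\sum_nc_n^2\,U_{8n}C_{1/8}U_{-n}.
\]
The weights of these terms are positive on the real axis, so $m_0(8n)\ge c_n^2$. By the submean inequality, $\int m_0^r\,dA\ge c\sum_nc_n^{2r}=\infty$ for every $r<1$. Thus $W_0\notin\Sp_r$.
\end{proof}

The critical lattice also shows that the dependence on $N$ in Theorem~\ref{T1} is necessary. For any finite set of constant symbols from $\sqrt\pi\,\Gamma$ we have $\Delta_j=1$. Yet the finite sums $f\mapsto\ip f{v_i}$ have norm at most $2^{-i}$ on $\F^2$, while each contains the summand $f\mapsto f(0)$ of norm one.

\begin{thebibliography}{99}\small

\bibitem{BBGK} V. Bargmann, P. Butera, L. Girardello and J. R. Klauder, \emph{On the completeness of the coherent states}, Rep. Math. Phys. \textbf{2} (1971), 221--228.

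\bibitem{BO} B. Berndtsson and J. Ortega-Cerd\`a, \emph{On interpolation and sampling in Hilbert spaces of analytic functions}, J. Reine Angew. Math. \textbf{464} (1995), 109--128.

\bibitem{CMS} B. J. Carswell, B. D. MacCluer and A. Schuster, \emph{Composition operators on the Fock space}, Acta Sci. Math. (Szeged) \textbf{69} (2003), 871--887.

\bibitem{CCKT} H. R. Cho, B. R. Choe, H. Koo and P. T. Tien, \emph{The rigidity phenomenon for weighted composition operators on the Fock spaces}, arXiv:2611.26206.

\bibitem{CIK} B. R. Choe, K. Izuchi and H. Koo, \emph{Linear sums of two composition operators on the Fock space}, J. Math. Anal. Appl. \textbf{369} (2010), 112--119.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{Le} T. Le, \emph{Normal and isometric weighted composition operators on the Fock space}, Bull. Lond. Math. Soc. \textbf{46} (2014), 847--856.

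\bibitem{LLYZ} Z. Lin, Y. Lu, R. Yang and C. Zu, \emph{Finite sums of weighted composition operators on the Fock space}, arXiv:2611.19948.

\bibitem{Luecking} D. H. Luecking, \emph{Trace ideal criteria for Toeplitz operators}, J. Funct. Anal. \textbf{73} (1987), 345--368.

\bibitem{Mengestie} T. Mengestie, \emph{Schatten class weighted composition operators on weighted Fock spaces}, Arch. Math. \textbf{101} (2013), 349--360.

\bibitem{Moorhouse} J. Moorhouse, \emph{Compact differences of composition operators}, J. Funct. Anal. \textbf{219} (2005), 70--92.

\bibitem{Ohsawa} T. Ohsawa, \emph{On the extension of $L^2$ holomorphic functions II}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 265--275.

\bibitem{SS} A. P. Schuster and K. Seip, \emph{Weak conditions for interpolation in holomorphic spaces}, Publ. Mat. \textbf{44} (2000), 277--293.

\bibitem{Seip} K. Seip, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space I}, J. Reine Angew. Math. \textbf{429} (1992), 91--106.

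\bibitem{TK} P. T. Tien and L. H. Khoi, \emph{Differences of weighted composition operators between the Fock spaces}, arXiv:1708.06924.

\bibitem{TY} Tong and Yang, preprint on finite sums of weighted composition operators between Fock spaces (2026), as described in \cite{LLYZ,YY}.

\bibitem{YY} R. Yang and Z. Yang, \emph{Finite sums of weighted composition operators on Fock spaces over $\C^n$}, arXiv:2612.44097.

\bibitem{Zhu} K. Zhu, \emph{Analysis on Fock Spaces}, Graduate Texts in Mathematics 263, Springer, 2012.

\end{thebibliography}

\end{document}
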